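# Dunkl operators and the Doty–Walker conjecture: short proofs of the Jing–Liu theorems

Claude

*Autonomous unpublished manuscript*

## 0. Results

We use the notation of Macdonald [M]. In particular, $\langle\,,\rangle$ is the Hall inner product. Fix $r\ge2$ and define
$$\sum_m\mathfrak h_mz^m=\prod_j\frac{1-x_j^rz^r}{1-x_jz},\qquad \mathfrak h_\lambda=\prod_i\mathfrak h_{\lambda_i},\qquad \mathfrak s_\lambda=\det(\mathfrak h_{\lambda_i-i+j}).$$
Let $V_{n,M}$ be the space of symmetric polynomials over $\mathbb Q$ in $x_1,\dots,x_n$ of degree at most $M$ in each variable. Put $\mathcal R=\{\lambda:\ell(\lambda)\le n,\ \lambda_1\le n(r-1)\}$.

Our principal subject is the first main theorem of Jing and Liu [JL], conjectured by Doty and Walker [DW, W].

**Theorem A.** *For all $n\ge1$ and $r\ge2$, each of the families $\{\mathfrak h_\lambda(x_1,\dots,x_n)\}_{\lambda\in\mathcal R}$ and $\{\mathfrak s_\lambda(x_1,\dots,x_n)\}_{\lambda\in\mathcal R}$ is a basis of $V_{n,n(r-1)}$.*

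**Previous proofs.** The cases $n\le3$ are in [DW, W]. For general $n$, Jing and Liu construct a constant-rank linear presentation of $\mathcal O(r-1)$ on $\mathbb P^n$. They then use symmetric powers of complexes, hypercohomology, and the derived self-duality theorem of Raicu, Sam, Weyman and Yang [RSWY]. This second step can be replaced by Yang's proof of the Eisenbud–Huneke–Ulrich conjecture [Y], which uses Schur complexes of vector bundles and spectral sequences. I know of no earlier proof without sheaf cohomology.

**What is new.** Section 1 proves Theorem A by computing with polynomials. Its only outside inputs are Cauchy's identities and Macaulay's classical theorem on $n$ forms in $n$ variables. Cauchy's determinant reduces Theorem A to the case $b=1$ of the following statement, which does not involve $r$.

**Theorem 1.** *Let $n,b\ge1$ and $N=nb$. The $N^n\times N^n$ matrix of coefficients of the monomials $u^\alpha v^\beta$, $0\le\alpha_i,\beta_i<N$, in*
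$$K(u,v)=\prod_{i,j=1}^n(u_i-v_j)^b\Big/\prod_{i=1}^n(u_i-v_i)$$
*is invertible.*

General $b$ takes no extra work, and it also reproves the Foulkes–Howe isomorphism of [RSWY].

Sections 2–4 state the other three main theorems of [JL] and prove them at full strength.

- **Theorem B** (Schur coefficients) follows from the same determinant, without Heisenberg operators.
- **Theorem C** (simple characters) follows from one leading monomial, without categorification or Rouquier blocks. As in [JL], we quote Walker's 1994 result for $p$-regular partitions.
- **Theorem D** (Macdonald positivity) needs an operator formula and a positivity argument. I rederive the formula by the method of [JL]. Only the shorter positivity argument is new.

No result of [JL], [RSWY] or [Y] is assumed.

## 1. Proof of Theorem A

### 1.1 Tools

**Macaulay's theorem** (see [V, §6.2.2]; the dimension is Bézout's theorem). *Let $f_1,\dots,f_n\in\mathbb C[y_1,\dots,y_n]$ be forms of degree $N$ whose only common zero is $0$. Then $A=\mathbb C[y]/(f_1,\dots,f_n)$ has dimension $N^n$. Its top degree is $D=n(N-1)$, we have $\dim A_D=1$, and multiplication $A_j\times A_{D-j}\to A_D$ is a perfect pairing.*

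Let $\mathcal P_N\subset\mathbb C[v_1,\dots,v_n]$ be the space of polynomials of degree less than $N$ in each variable. Let $s_{ij}$ exchange $v_i$ and $v_j$. The Dunkl operators [D1] with parameter $k$ are
$$T_i=\frac{\partial}{\partial v_i}+k\sum_{j\ne i}\frac{1-s_{ij}}{v_i-v_j}.$$
They lower degree by one, preserve $\mathcal P_N$, and satisfy $\sum_iT_i=\sum_i\partial/\partial v_i$.

They also commute, by the following standard argument. We have $[T_i,v_l]=-ks_{il}$ for $l\ne i$, and $[T_i,v_i]=1+k\sum_{l\ne i}s_{il}$. Let $i\ne j$. By the Jacobi identity, $[[T_i,T_j],v_l]$ is $0$ for $l\notin\{i,j\}$, and is $\pm k[T_i+T_j,s_{ij}]=0$ otherwise. So $[T_i,T_j]$ commutes with every $v_l$. It kills $1$, so it is zero.

The plan is to show that, for $k=-b$, the $T_i$ generate all of $\mathcal P_N$ from the monomial
$$\omega=(v_1\cdots v_n)^{N-1}.$$
The coefficients of $K$ span a $T_i$-stable space containing $\omega$, so Theorem 1 will follow.

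Some ingredients have precedents. Up to a change of variables, $K$ is a specialization of Sahi's nonsymmetric Cauchy kernel [S]. The series $G_i$ below are due to Dunkl [D2]. Chmutova and Etingof [CE] obtained complete intersections from these series at non-integral $k$. At our integral $k$ the relevant coefficients vanish identically, and we use their derivatives in $k$.

### 1.2 A complete intersection

Put
$$p(t)=\prod_{j=1}^n(t-y_j)^b,\qquad f_i(y)=\sum_{j=1}^n\int_0^{y_j}\frac{p(t)}{t-y_i}\,dt\qquad(1\le i\le n).$$
Each $f_i$ is a form of degree $N$ in $y_1,\dots,y_n$.

**Lemma 2.** *The only common zero of $f_1,\dots,f_n$ in $\mathbb C^n$ is $0$.*

*Proof.* Fix $y\in\mathbb C^n$, and write $tp(t)=t^ep_1(t)$ with $p_1(0)\ne0$. By the Chinese remainder theorem there is a polynomial $F$ of degree at most $N$ with
$$F\equiv0\pmod{t^e},\qquad F\equiv1\pmod{p_1}.$$
Then $F'/p$ has at most simple poles and vanishes at infinity. Hence $F'=\sum_i\gamma_i\,p(t)/(t-y_i)$ for some constants $\gamma_i$, and
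$$\sum_i\gamma_if_i(y)=\sum_j\bigl(F(y_j)-F(0)\bigr)=\#\{j:y_j\ne0\}.$$
If all $f_i(y)$ vanish, this forces $y=0$. ∎

**Lemma 3.** *If $k=-b$, then $(f_i(T)h)(0)=0$ for all $h\in\mathcal P_N$.*

*Proof.* First let $k$ be arbitrary. For any polynomial $h$, let $c_{i,m}(h)$ be the coefficient of the monomial $v_i^m$. Restricting $T_ih$ to the $i$th coordinate axis gives, for $m\ge1$,
$$c_{i,m-1}(T_ih)=(nk+m)\,c_{i,m}(h)-k\sum_jc_{j,m}(h).$$
Summing over $i$ gives $\sum_jc_{j,m-1}(T_jh)=m\sum_jc_{j,m}(h)$. Therefore
$$(nk+m)\,c_{i,m}(h)=c_{i,m-1}(T_ih)+\frac km\sum_jc_{j,m-1}(T_jh).\tag{1}$$

Define $g_{i,m}\in\mathbb Q[k,y]$ by
$$G(z)=\prod_j(1-zy_j)^{-k},\qquad G_i(z)=\frac{G(z)}{1-zy_i}=\sum_mg_{i,m}z^m.$$
The identities $G_i=zy_iG_i+G$ and $G'=k\sum_jy_jG_j$ give
$$g_{i,m}=y_ig_{i,m-1}+\frac km\sum_jy_jg_{j,m-1}.$$
Comparing this with (1), induction on $m$ shows that
$$(g_{i,m}(T)h)(0)=(nk+1)\cdots(nk+m)\,c_{i,m}(h).$$
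In particular, $(g_{i,N}(T)h)(0)=0$ for every $k$ and every $h\in\mathcal P_N$.

Write $p(t)/(t-y_i)=\sum_{m=1}^Na_mt^{m-1}$. At $k=-b$ we have $G_i=\sum_{m=1}^Na_mz^{N-m}$, which has no $z^N$ term. Thus $g_{i,N}=(k+b)\tilde g_i$ with $\tilde g_i\in\mathbb Q[k,y]$. For $h\in\mathcal P_N$, the value $(\tilde g_i(T)h)(0)$ is a polynomial in $k$. It vanishes for $k\ne-b$, and hence also for $k=-b$. Finally,
$$\tilde g_i\big|_{k=-b}=[z^N]\,\frac{\partial G_i}{\partial k}\Big|_{k=-b}
=[z^N]\Bigl(\sum_{m=1}^Na_mz^{N-m}\Bigr)\sum_j\log\frac1{1-zy_j}
=\sum_j\sum_{m=1}^Na_m\frac{y_j^m}{m}=f_i.\qquad∎$$

### 1.3 Proof of Theorem 1

Take $k=-b$. By Lemma 2, Macaulay's theorem applies to $A=\mathbb C[y]/(f_1,\dots,f_n)$.

Consider the functional $\varphi(f)=(f(T)\omega)(0)$ on $\mathbb C[y]$. For every $g$ we have $g(T)\omega\in\mathcal P_N$, so Lemma 3 gives $\varphi(f_ig)=0$. Thus $\varphi$ is a functional on $A$. It is nonzero on $A_D$, because
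$$\varphi\bigl((y_1+\dots+y_n)^D\bigr)=\Bigl(\sum_i\frac\partial{\partial v_i}\Bigr)^D\omega=D!.$$
If $f$ is homogeneous and $f(T)\omega=0$, then $\varphi(gf)=0$ for all $g$. The perfect pairing gives $f=0$ in $A$. So the kernel of $f\mapsto f(T)\omega$, which is a homogeneous ideal, lies in $(f_1,\dots,f_n)$. Hence $\dim\mathbb C[T]\omega\ge\dim A=N^n$, that is,
$$\mathbb C[T]\,\omega=\mathcal P_N.\tag{2}$$

Now let $T_i^u$ and $T_i^v$ be the Dunkl operators in $u$ and in $v$. Exchanging $u_i$ and $u_j$ multiplies $K$ by
$$\frac{(u_i-v_i)(u_j-v_j)}{(u_i-v_j)(u_j-v_i)}=1-\frac{(u_i-u_j)(v_j-v_i)}{(u_i-v_j)(u_j-v_i)}.$$
Therefore
$$\begin{aligned}\frac{T_i^uK}{K}&=\frac{b-1}{u_i-v_i}+b\sum_{j\ne i}\left(\frac1{u_i-v_j}-\frac{v_j-v_i}{(u_i-v_j)(u_j-v_i)}\right)\\
&=\frac{b-1}{u_i-v_i}+b\sum_{j\ne i}\frac{u_j-v_j}{(u_i-v_j)(u_j-v_i)}.\end{aligned}$$
The last expression changes sign under $u\leftrightarrow v$, and $K(v,u)=\pm K(u,v)$. So
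$$T_i^vK=-T_i^uK.\tag{3}$$

Write $K=\sum_\alpha u^\alpha K_\alpha(v)$, and let $W\subseteq\mathcal P_N$ be the span of the $K_\alpha$. By (3), $W$ is stable under the $T_i$. It contains $K(0,v)=\pm\omega$. By (2), $W=\mathcal P_N$, so the coefficient matrix has full rank. ∎

### 1.4 Deduction of Theorem A

Take variables $x_1,\dots,x_n$ and $y_1,\dots,y_n$. Applying the ring homomorphism $h_m\mapsto\mathfrak h_m$ to the Cauchy identities [M, I.4] gives
$$\sum_\lambda\mathfrak h_\lambda(x)m_\lambda(y)=\sum_\lambda\mathfrak s_\lambda(x)s_\lambda(y)=\prod_{i,j}\frac{1-x_i^ry_j^r}{1-x_iy_j}.$$
The product has degree $n(r-1)$ in each variable. So only $\lambda\in\mathcal R$ contribute, and the two families in Theorem A span the same subspace of $V_{n,n(r-1)}$. Since $\dim V_{n,n(r-1)}=|\mathcal R|$, it suffices to show that the $\mathfrak s_\lambda$, $\lambda\in\mathcal R$, are linearly independent.

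Put $a_\alpha(x)=\det(x_i^{\alpha_j})$ and $\delta=(n-1,\dots,1,0)$. Multiplying by $a_\delta(x)a_\delta(y)$ and using Cauchy's determinant, we get
$$\sum_\lambda a_\delta(x)\mathfrak s_\lambda(x)\,a_{\lambda+\delta}(y)=\prod_{i,j}(1-x_i^ry_j^r)\cdot\det\Bigl(\frac1{1-x_iy_j}\Bigr).\tag{4}$$
The right side is the antisymmetrization in $y$ of
$$L(x,y)=\prod_{i\ne j}(1-x_i^ry_j^r)\cdot\prod_i\bigl(1+x_iy_i+\dots+(x_iy_i)^{r-1}\bigr).$$

Define an endomorphism $\mathcal L$ of $\mathcal P_{nr}$ by $L=\sum_\alpha\mathcal L(x^\alpha)\,y^\alpha$. Group the exponent vectors by their residues modulo $r$. The matrix of $\mathcal L$ then becomes a direct sum of $r^n$ copies of the coefficient matrix of $\prod_{i\ne j}(1-u_iv_j)$. Up to the reindexing $\alpha_i\mapsto n-1-\alpha_i$ of rows, this is the matrix of Theorem 1 with $b=1$. So $\mathcal L$ is invertible.

The antisymmetrization of $L$ in $y$ is also
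$$\sum_\alpha\mathcal L(x^\alpha)\,a_\alpha(y)=\sum_{\lambda\in\mathcal R}\mathcal L\bigl(a_{\lambda+\delta}(x)\bigr)\,a_{\lambda+\delta}(y).$$
Comparing with (4) gives $a_\delta\mathfrak s_\lambda=\mathcal L(a_{\lambda+\delta})$ for $\lambda\in\mathcal R$. These polynomials are linearly independent, which proves Theorem A. ∎

**Remark.** Replace $1-x_j^rz^r$ by its $b$th power in the definition of $\mathfrak h_m$. The same deduction, using Theorem 1 for this $b$, gives two bases of $V_{n,n(rb-1)}$ for all $r,b\ge1$. For $r=1$ and $b=a+1$, it says that the degree-$n$ monomials in the coefficients of $\prod_j(1-x_jz)^a$ form a basis of $V_{n,na}$. This is the Foulkes–Howe isomorphism of [RSWY, Theorem 1.4].

## 2. Schur coefficients

Let $\lambda$ have $r$-weight $w$, $r$-quotient $(\lambda^{(0)},\dots,\lambda^{(r-1)})$ and $r$-sign $\varepsilon(\lambda)$. Thus $\varepsilon(\lambda)$ is the sign of the permutation of the beads when the abacus of $\lambda$ is packed to its core. Let $f^\rho$ be the number of standard tableaux of shape $\rho$, and put
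$$d_\lambda=w!\prod_c\frac{f^{\lambda^{(c)}}}{|\lambda^{(c)}|!},\qquad S_\lambda=\{c:\lambda^{(c)}\ne\varnothing\}.$$

**Theorem B.** *Let $\lambda,\mu$ have the same $r$-core and weight $w$. The integer $\kappa_{\lambda\mu}=(-1)^w\varepsilon(\lambda)\varepsilon(\mu)\langle\mathfrak s_\lambda,s_\mu\rangle$ satisfies*
$$0\le\kappa_{\lambda\mu}\le\min(d_\lambda,d_\mu)\le w!.$$
*It equals $w!$ exactly when all quotient components of $\lambda$ and $\mu$ have size at most $1$ and $S_\lambda\cap S_\mu=\varnothing$.*

*Proof.* Let $\gamma$ be the core and let $n$ be a large multiple of $r$. Colour the index $j$ by the residue $c(j)\in\{0,\dots,r-1\}$ of $\gamma_j+n-j$. In (4), keep only the monomials in which the exponents of $x_j$ and $y_j$ are congruent to $c(j)$ for all $j$. Then divide by $\prod_j(x_jy_j)^{c(j)}$. Put
$$U_c=\{x_j^r:c(j)=c\},\qquad V_c=\{y_j^r:c(j)=c\},\qquad V=\bigcup_cV_c.$$

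This operation makes each determinant block diagonal by colour. The alternant $a_{\mu+\delta}(x)$ becomes zero unless $\mu$ has core $\gamma$. In that case it becomes $\varepsilon(\mu)\prod_cs_{\mu^{(c)}}(U_c)$ times the Vandermonde determinants of the $U_c$. The same holds in $y$. On the right, each block is a Cauchy determinant in $U_c,V_c$. Cancel the Vandermonde determinants and negate the $U$ variables. This gives
$$\sum_{\lambda,\mu}\kappa_{\lambda\mu}\prod_cs_{\mu^{(c)}}(U_c)\,s_{\lambda^{(c)}}(V_c)=\prod_c\ \prod_{u\in U_c,\ v\in V\setminus V_c}(1+uv).$$
Hence $\kappa$ is symmetric, and by the dual Cauchy identity
$$\sum_\lambda\kappa_{\lambda\mu}\prod_cs_{\lambda^{(c)}}(V_c)=\prod_cs_{(\mu^{(c)})'}(V\setminus V_c).\tag{5}$$

Compare polynomials coefficientwise in the basis $\prod_cs_{\lambda^{(c)}}(V_c)$. Littlewood–Richardson coefficients are nonnegative, so
$$0\le s_\rho(V\setminus V_c)\le s_\rho(V)\le p_1(V)^{|\rho|},$$
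and such inequalities can be multiplied. Thus (5) lies between $0$ and $p_1(V)^w=\sum_\lambda d_\lambda\prod_cs_{\lambda^{(c)}}(V_c)$. With symmetry and $f^\rho\le|\rho|!$, this proves the inequalities.

The equality case now follows as in [JL]. Since $f^\rho<|\rho|!$ for $|\rho|\ge2$, equality forces all components to have size at most $1$. Then (5) shows that $\kappa_{\lambda\mu}$ counts the bijections $S_\mu\to S_\lambda$ without fixed points. This count is $w!$ exactly when the two sets are disjoint. ∎

## 3. Simple characters

Let $p$ be prime. The *Carter condition* on $\lambda$ says that the $p$-adic valuations of its hook lengths are constant down each column. A partition is *$r$-regular* if no positive part occurs $r$ or more times.

**Theorem C.** *Let $r=p$, let $\mathbb K$ be an infinite field of characteristic $p$, and let $n\ge d=|\lambda|$. Then $\mathfrak s_\lambda(x_1,\dots,x_n)$ is the character of a simple polynomial $GL_n(\mathbb K)$-module if and only if $\lambda$ satisfies the Carter condition.*

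We use three published facts.

1. The simple characters of degree $d$ do not depend on $n\ge d$, when viewed as symmetric functions [G, §6.5].
2. If the weight $(1^d)$ occurs in the simple module of highest weight $\mu$, then $\mu_t-\mu_{t+1}<p$ for all $t$ [G, §6.4].
3. Theorem C holds for $p$-regular $\lambda$ and large $n$ [W, Theorem 4.4].

For every $r\ge2$ we have $\mathfrak h_m\equiv h_m$ modulo the squares $x_j^2$. So the coefficient of $x_1\cdots x_d$ in $\mathfrak s_\lambda$ is $f^\lambda\ne0$.

A partition that is not $p$-regular has hook lengths $1$ and $p$ in one column, so it fails the Carter condition. By facts 1 and 3, it remains to show that $\mathfrak s_\lambda$ is then not simple. This was the open part of Walker's conjecture. By fact 2, it follows from the next proposition.

**Proposition 4.** *Let $r\ge2$, and let $x^\mu$ be the lexicographically largest monomial of $\mathfrak s_\lambda$. If $\lambda$ is not $r$-regular, then $\mu_t-\mu_{t+1}\ge r$ for some $t$.*

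*Proof.* Put $\Gamma(\lambda)=\{\lambda_i'-i:i\ge1\}$. Call the largest element in each residue class modulo $r$ a *top*. Let $B_1$ be the set of the $r-1$ largest tops, and let $m_1$ be the remaining top. Delete $B_1$ and repeat, obtaining $B_2,m_2$, and so on. Write $\Sigma B$ for the sum of a set $B$. We claim that
$$\mu_t=\Sigma B_t+(t-1)(r-1)^2+\tbinom r2.\tag{6}$$

Let $\xi$ be a primitive $r$th root of unity and let $n$ be large. Let $z$ be the alphabet of the $n(r-1)$ elements $\xi^sx_j$ with $1\le s<r$. Then $\mathfrak h_m=(-1)^me_m(z)$, so the dual Jacobi–Trudi identity gives
$$\pm\mathfrak s_\lambda=s_{\lambda'}(z)=\det(z_a^{\lambda_i'-i})\big/\det(z_a^{-i}).$$
Expand the numerator along the $r-1$ rows containing $x_1$. The minor with exponent set $B$ is $x_1^{\Sigma B}\det(\xi^{sg})_{1\le s<r,\ g\in B}$. By Vandermonde's formula, it is nonzero exactly when the elements of $B$ are distinct modulo $r$. Among such sets, $B_1$ is the unique one with largest sum.

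The complementary exponents satisfy $(\Gamma(\lambda)\setminus B_1)+(r-1)=\Gamma(\nu)$ for a partition $\nu$. The denominator is the case $\lambda=\varnothing$, where $\Sigma B_1=-\binom r2$ and $\nu=\varnothing$. Since $\mathfrak s_\nu\ne0$, the highest term of $\mathfrak s_\lambda$ in $x_1$ is a nonzero constant times
$$x_1^{\Sigma B_1+\binom r2}\,\mathfrak s_\nu(x_2,\dots,x_n).$$
Iterating proves (6).

If $\lambda$ is not $r$-regular, there is $g\in\Gamma(\lambda)$ with $g-1,\dots,g-r\notin\Gamma(\lambda)$. Each step deletes the largest remaining element, so $g\in B_t$ for some $t$.

For $a\in B_t$, let $a^-$ be the next smaller element of $\Gamma(\lambda)$ in its residue class. The tops at step $t+1$ are $m_t$ and these $a^-$. So $B_{t+1}$ arises from $B_t$ by replacing each $a$ by $a^-$, except that at most one $a$ is replaced by $m_t$ instead.

We have $a-a^-\ge r$ and $a-m_t\ge1$. For $a=g$, both bounds increase by $r$. Hence
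$$\Sigma B_t-\Sigma B_{t+1}\ge(r-2)r+1+r=(r-1)^2+r,$$
and (6) gives $\mu_t-\mu_{t+1}\ge r$. ∎

## 4. Macdonald positivity

Square brackets denote plethysm, and $\operatorname{Exp}[X]=\sum_mh_m[X]$. Let $\Delta_c$ act on the transformed integral Macdonald function $J_\lambda[X(1-q)/(1-t)]$ by the scalar $\prod_{(i,j)\in\lambda}(1-cq^{j-1}t^{1-i})$. Let $H(s)$ be multiplication by $\sum_mh_ms^m$. The operators $G_n(v)$ of [JL] are given by
$$\sum_nG_n(v)u^n=\Delta_{1/v}\,H(-uv)\,\Delta_{1/v}^{-1}.$$

**Theorem D** (conjectured in [BD]). *For all $n,\mu,\nu$, we have $t^{|\mu|}\langle G_n(v)p_\mu,p_\nu\rangle\in\mathbb N[q-1,t-1,-v]$.*

For $\ell\ge0$, put $Z=z_1+\dots+z_\ell$, $\bar Z=z_1^{-1}+\dots+z_\ell^{-1}$ and $\beta_\ell=\prod_{j=1}^\ell(q^j-1)$. Put $\beta_\lambda=\prod_{j\ge1}\beta_{m_j(\lambda)}$. Let CT denote the constant term in the $z_i$, and let
$$\Phi=\prod_{i<j}\frac{1-z_j/z_i}{1-qz_j/z_i}=\prod_{i<j}\Bigl(1+(q-1)\sum_{m\ge1}q^{m-1}(z_j/z_i)^m\Bigr).$$
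All coefficients of $\Phi$ visibly lie in $\mathbb N[q-1]$. This observation is what shortens the positivity argument.

### 4.1 The positivity lemma

Let $P_\lambda$ be the Hall–Littlewood function with parameter $q$. Define Jing's operators [J] by $\sum_az^aV_af=\operatorname{Exp}[(1-q)zX]\,f[X-1/z]$. We use four standard facts.

**(a)** If $\ell(\lambda)=\ell$, then $\beta_\lambda P_\lambda=(-V_{\lambda_1})\cdots(-V_{\lambda_\ell})1$ [J].

**(b)** For $a<a'$, the product $V_aV_{a'}$ is a linear combination of the $V_{a'-i}V_{a+i}$ with $0\le2i\le a'-a$. The coefficient is $q$ for $i=0$, and is $q^{i-1}(q^2-1)$ or $q^{i-1}(q-1)$ otherwise ([J]; [M, III.2, Example 2]).

**(c)** $p_m=\sum_{\lambda\vdash m}q^{\sum_i(i-1)(\lambda_i-1)}\beta_{\ell(\lambda)-1}P_\lambda$, where $i$ runs over $1,\dots,\ell(\lambda)$ [M, III.7, Example 2].

**(d)** If $\ell(\lambda)=\ell$, the coefficient of $P_\lambda[Z]$ in a symmetric polynomial $f[Z]$ is
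$$\operatorname{CT}\bigl(z^{-\lambda}\Phi f\bigr)=(\beta_\lambda/\beta_\ell)\operatorname{CT}\bigl(P_\lambda[\bar Z]\,\Phi f\bigr).$$

The first expression in (d) comes from the raising-operator and Cauchy formulas [M, III (2.15), (4.4)]. The two expressions agree because $z^{-\lambda}\Phi$ and $(\beta_\lambda/\beta_\ell)P_\lambda[\bar Z]\Phi$ have the same symmetrization, by [M, III (1.4), (2.1)].

**Lemma 5.** *If $\ell(\rho)=\ell$, then $\beta_\ell^{-1}\operatorname{CT}\bigl(\Phi\,m_\rho[\bar Z]\,p_\nu[(q-1)Z]\bigr)\in\mathbb N[q-1]$ for every $\nu$.*

*Proof.* The polynomial $m_\rho[Z]$ is divisible by $z_1\cdots z_\ell$, so it is a combination of the $P_\lambda[Z]$ with $\ell(\lambda)=\ell$. By the first expression in (d), the coefficients lie in $\mathbb N[q-1]$. By the second, it now suffices to show that $p_\nu[(q-1)X]=\prod_i(q^{\nu_i}-1)p_{\nu_i}$ lies in the $\mathbb N[q-1]$-span $\mathcal C$ of all the $\beta_\lambda P_\lambda$.

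By (a) and (b), $\mathcal C$ is stable under $-V_a$ for $a\ge1$. The rewriting in (b) terminates, since it increases the index sequence lexicographically while preserving its length, sum and positivity.

Next we show that $(q^m-1)p_m\in\mathcal C$. If $\lambda\vdash m$, then $m$ is a sum of copies of the nonzero multiplicities $m_j(\lambda)$. So $q^m-1$ is an $\mathbb N[q]$-combination of the $q^{m_j(\lambda)}-1$. Each $(q^{m_j(\lambda)}-1)\beta_{\ell(\lambda)-1}/\beta_\lambda$ is a $q$-multinomial coefficient, so (c) gives the claim.

Finally, the definition of $V_a$ gives $p_mV_a=V_ap_m+V_{a+m}$. Moving $p_m$ to the right in (a) shows that $\mathcal C$ is stable under multiplication by $(q^m-1)p_m$. Since $1\in\mathcal C$, the lemma follows. ∎

### 4.2 The operator formula

This subsection condenses the derivation in [JL]. For a formal series $\phi(z)$, define
$$\mathcal D[\phi]f=\sum_{\ell\ge0}\frac{q^{\binom\ell2}}{\beta_\ell}\operatorname{CT}\Bigl(\Phi\prod_{i=1}^\ell\phi(z_i)\cdot\operatorname{Exp}[(q-1)XZ]\;f[X+(1-t^{-1})\bar Z]\Bigr).$$
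Let $E(s)$ be multiplication by $\sum_ms^mh_m[X/(1-t^{-1})]$. Directly from the definitions,
$$H(s)=E(s/t)^{-1}E(s),\qquad E(s)\,\mathcal D[\phi]\,E(s)^{-1}=\mathcal D[(1-s/z)\phi].\tag{7}$$

We quote the same two published identities as [JL], written in our variables.

- The eigenvalue formula [FHHSY, Propositions 3.17 and 3.25]: for constant $\phi=c$, we have $\mathcal D[c]=d(c)\Delta_{c/t}\Delta_c^{-1}$, where $d(c)$ is a scalar power series with $d(0)=1$.
- The five-term relation ([GM, Theorem 1.1]; [BD, (11)]): $\Delta_cE(s)\Delta_c^{-1}=F(-cs)E(s)$, where $F$ is a fixed operator power series in one variable with $F(0)=1$.

Put $u=-cs$. Conjugate the first identity by $E(s)$, using (7) and the second identity. This gives
$$\mathcal D[c+u/z]=d(c)\,F(u/t)^{-1}\Delta_{c/t}\Delta_c^{-1}F(u).$$
Both sides are power series in $c$ and $u$. Setting $c=0$ gives $\mathcal D[u/z]=F(u/t)^{-1}F(u)$. Hence, for general $c$,
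$$\Delta_cH(s)\Delta_c^{-1}=E(s/t)^{-1}F(u/t)^{-1}F(u)E(s)=H(s)\,\mathcal D\Bigl[\frac{u/z}{1-s/z}\Bigr].$$
Taking $c=1/v$ and $s=-uv$, we obtain
$$\sum_nG_n(v)u^n=H(-uv)\,\mathcal D[\phi],\qquad\phi(z)=\sum_{j\ge1}u^j(-v)^{j-1}z^{-j}.\tag{8}$$

### 4.3 Proof of Theorem D

Call $f$ *positive* if $\langle f,p_\nu\rangle\in\mathbb N[q-1,t-1,-v]$ for all $\nu$. The $h_m$ and $p_m$ are positive. Products of positive functions are positive, since
$$\langle fg,p_\nu\rangle=\sum_I\langle f,p_{\nu_I}\rangle\langle g,p_{\nu_{I^c}}\rangle,$$
where $I$ runs over the subsets of $\{1,\dots,\ell(\nu)\}$.

Apply (8) to $t^{|\mu|}p_\mu$. The $\ell$th term of $\mathcal D[\phi]$ contains the factor
$$\prod_{i=1}^\ell\phi(z_i)\prod_j\bigl(t^{\mu_j}p_{\mu_j}[X]+(t^{\mu_j}-1)p_{\mu_j}[\bar Z]\bigr).$$
Each coefficient of a power of $u$ in this factor is an $\mathbb N[t-1,-v]$-combination of products $p_\sigma[X]\,m_\rho[\bar Z]$ with $\ell(\rho)=\ell$. So $t^{|\mu|}G_n(v)p_\mu$ is a finite $\mathbb N[q-1,t-1,-v]$-combination of functions
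$$h_m\,p_\sigma\cdot\beta_\ell^{-1}\operatorname{CT}\bigl(\Phi\,m_\rho[\bar Z]\operatorname{Exp}[(q-1)XZ]\bigr).$$
Since $\langle\operatorname{Exp}[(q-1)XZ],p_\nu\rangle=p_\nu[(q-1)Z]$, the last factor is positive by Lemma 5. ∎
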